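\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}\,}
\newcommand{\pr}{\mathbb{P}}
\DeclareMathOperator{\Cov}{Cov}

\title{The clique number of power-law random intersection graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the random intersection graph $G(n,m,P)$, each of $n$ vertices independently draws a
size from the distribution $P$ and then a uniformly random set of that size from a pool of
$m$ attributes. Two vertices are adjacent when their sets meet.

Bloznelis and Kurauskas found the asymptotic clique number of the sparse graph whose set
sizes follow a power law with exponent $\alpha\in(1,2)$. We give a short proof of their
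theorem. The whole upper bound is one first moment computation, based on Harris's
inequality. The proof also weakens the hypothesis $m=\Omega(n^\beta)$ from
$\beta>\max\{2-\alpha,\alpha-1\}$ to $\beta>\alpha-1$, which is best possible.
\end{abstract}

\bigskip

\emph{keywords: clique, random intersection graph, power-law, intersecting family,
Harris's inequality}

\section{Introduction}
\label{sec.intro}

A sparse random graph with heavy-tailed degrees can contain a clique of polynomial size,
as Bianconi and Marsili \cite{bm06} pointed out. For a model whose edges are independent
given the vertex weights, Janson, \L uczak and Norros \cite{jln10} determined this size
asymptotically by a brief argument: the vertices above a certain weight nearly form a
clique, and the other vertices span only small cliques.

Bloznelis and Kurauskas \cite{bk} showed that the same asymptotics hold in random
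intersection graphs. There the edges are dependent, and it took much more work to rule out
large cliques on the lighter vertices. The purpose of this note is to show that one
covariance estimate takes care of the dependence.

The model goes back to \cite{kss99,gj03}. Let $V=\{1,\dots,n\}$, let $W$ be a set of $m$
\emph{attributes}, and let $P$ be a probability distribution on $\{0,\dots,m\}$. Take
independent random sets $S_v\subseteq W$, $v\in V$, such that $X_v=|S_v|$ has distribution
$P$ and $S_v$ is uniform given its size. The graph $G(n,m,P)$ on $V$ joins distinct
vertices $u,v$ if $S_u\cap S_v\neq\emptyset$. Both $m$ and $P$ depend on $n$, and we
abbreviate $G(n)=G(n,m,P)$. Limits are as $n\to\infty$, \emph{whp} means with probability
tending to one, and $o_P(a_n)$ stands for a random variable whose ratio to $a_n$ tends to
zero in probability.

Let $X$ have distribution $P$ and put $Y=(n/m)^{1/2}X$. There are two conditions on $Y$.
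The first one is the sparsity condition
\begin{equation}\label{eq.mean}
  \E Y=O(1).
\end{equation}
The second one is a power law near $n^{1/2}$: for a constant $\epsilon_0\in(0,1/2)$ and a
slowly varying function $L$,
\begin{equation}\label{eq.tail}
  \pr(Y\ge x_n)=(1+o(1))L(x_n)x_n^{-\alpha}
  \qquad\text{whenever}\quad n^{1/2-\epsilon_0}\le x_n\le n^{1/2+\epsilon_0}.
\end{equation}
As usual, a positive measurable function $L$ is \emph{slowly varying} if
$L(cx)/L(x)\to1$ as $x\to\infty$ for each $c>0$. Such a function satisfies
$L(x)=x^{o(1)}$, see \cite[Proposition~1.3.6]{bgt}.

\begin{theorem}\label{thm.main}
Let $\alpha\in(1,2)$ and $\beta>\alpha-1$. If \eqref{eq.mean} and \eqref{eq.tail} hold and
$m=\Omega(n^\beta)$, then the clique number satisfies
\[
  \omega(G(n))=(1+o_P(1))\,(1-\alpha/2)^{-\alpha/2}K,
\]
where
\[
  K=K(n)=L\bigl((n\ln n)^{1/2}\bigr)\,n^{1-\alpha/2}(\ln n)^{-\alpha/2}.
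\]
\end{theorem}

With the additional hypothesis $\beta>2-\alpha$, this is the main theorem of Bloznelis and
Kurauskas \cite[Theorem~1.1]{bk}. (We refer to the arXiv version. The results of \cite{bk}
on finite variance and on algorithms are not considered here.) For $\alpha<3/2$ our range
of $m$ is wider, and for every $\alpha$ the bound on $\beta$ is sharp, see
Section~\ref{sec.remarks}.

The proof in \cite{bk} distinguishes small, intermediate and large sets $S_v$. Small sets
are treated with a Ramsey-type theorem on rainbow cliques due to Alon, Jiang, Miller and
Pritikin \cite{ajmp03}. Intermediate sets need an extremal lemma on systems of distinct
representatives, a clique bound for random graphs with planted edges, and several
couplings; this is where $\beta>2-\alpha$ is used. We keep the lower bound of
\cite{jln10,bk}, which comes from the large sets, and replace the other two parts by a
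single argument. A random set that is not large is unlikely to meet every member of a
long list of such sets with small pairwise intersections (Lemma~\ref{lem.meet}). Hence,
once a small part of a would-be clique has been exposed, each further vertex joins it with
small probability, independently of the others.

Cliques of $G(n)$ are intersecting families of random sets. For sets of equal size these
were studied in \cite{bbm09,gho17,hk19}. In particular, Gauy, H\`an and Oliveira
\cite{gho17} obtain bounds analogous to our Lemma~\ref{lem.light} from the spectrum of the
Kneser graph and the method of Kleitman and Winston \cite{kw82}, which also controls a
family through a small subfamily. Closest to our upper bound is an argument of Nikoletseas,
Raptopoulos and Spirakis \cite{nrs} for the binomial model with edge probability bounded
away from one. They estimate the chance that a vertex is adjacent to a given group by a
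product, as if the edges were independent, plus a term for each attribute shared within
the group. Our groups are too large for that estimate, so we use covariances as the error
term. The inequality \eqref{eq.cov} that permits this is a known property of associated
random variables, see Newman \cite{newman80} for the method and Boutsikas and Koutras
\cite{bou00} for bounds of this form; we include its proof. A correlation inequality is
applied to a similar question about random words in \cite{akkkm}.

Section~\ref{sec.power} contains the proof of Theorem~\ref{thm.main}. In
Section~\ref{sec.remarks} we discuss the condition on $m$.

\section{Power-law intersection graphs}
\label{sec.power}

\subsection{Proof of Theorem~\ref{thm.main}}

Fix $s\in(0,1)$ and let
\[
  \theta=(s\,m\ln n)^{1/2}.
\]
Following \cite{jln10}, call a vertex $v$ \emph{heavy} if $X_v\ge\theta$ and \emph{light}
otherwise. Let $N_s$ be the number of heavy vertices, and let $G_s^+$ and $G_s^-$ be the
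subgraphs of $G(n)$ induced by the heavy and by the light vertices. Put
\[
  \mu=\frac{n\,\E X}{m}=(n/m)^{1/2}\,\E Y,
\]
the expected number of vertices that have a given attribute. We deduce the theorem from
two lemmas, both valid for arbitrary $P$.

\begin{lemma}\label{lem.heavy}
We have $\E\bigl(N_s-\omega(G_s^+)\bigr)\le n^{-s}(\E N_s)^2$.
\end{lemma}

\begin{lemma}\label{lem.light}
There is an absolute constant $C$ such that, if $m/\ln^3n\to\infty$, then whp
\[
  \omega(G_s^-)\le C\,\bigl(n^s\ln^2n+\mu\ln^3n\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $\gamma=1-\alpha/2$, so that $K=n^{\gamma+o(1)}$. The variable $N_s$ is binomial, and
by \eqref{eq.tail} and slow variation
\[
  \E N_s=n\,\pr\bigl(Y\ge(s\,n\ln n)^{1/2}\bigr)=(s^{-\alpha/2}+o(1))K\to\infty .
\]
By Chebyshev's inequality, $N_s=(s^{-\alpha/2}+o_P(1))K$.

If $s>\gamma$, the bound in Lemma~\ref{lem.heavy} is $o(K)$. Markov's inequality gives
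\[
  \omega(G(n))\ge\omega(G_s^+)=N_s-o_P(K)=(s^{-\alpha/2}+o_P(1))K.
\]
If $s<\gamma$, the bound in Lemma~\ref{lem.light} is $o(K)$, because
$\mu=O(n^{(1-\beta)/2})$ by \eqref{eq.mean}, and $(1-\beta)/2<\gamma$. Therefore
\[
  \omega(G(n))\le N_s+\omega(G_s^-)=(s^{-\alpha/2}+o_P(1))K.
\]
In both cases $s$ may be arbitrarily close to $\gamma$, so $\omega(G(n))/K$ tends to
$\gamma^{-\alpha/2}$ in probability.
\end{proof}

\subsection{Proof of Lemma~\ref{lem.heavy}}

Given $X_u=x\ge\theta$ and $X_v=y\ge\theta$, the sets of two distinct vertices $u,v$ are
disjoint with probability
\[
  \binom{m-x}{y}\Big/\binom my\le(1-x/m)^y\le e^{-\theta^2/m}=n^{-s}.
\]
So the expected number of non-adjacent pairs in $G_s^+$ is at most
$\binom n2\pr(X\ge\theta)^2n^{-s}\le n^{-s}(\E N_s)^2$. Deleting one vertex from each such
pair leaves a clique. \qed

\subsection{Proof of Lemma~\ref{lem.light}}

We use two classical facts about a random set $B\subseteq W$ that contains each attribute
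independently with probability $p$.
\begin{itemize}
\item[(H)] If $f$ and $g$ are real functions on the subsets of $W$, both non-decreasing
under inclusion, then $\Cov(f(B),g(B))\ge0$ (Harris \cite{harris60}).
\item[(M)] If the mean $mp$ of $|B|$ is an integer, then it is a median; in particular
$\pr(|B|\ge mp)\ge1/2$ (Jogdeo and Samuels \cite{js68}).
\end{itemize}

\begin{lemma}\label{lem.meet}
Let $0<\theta<m$, $\lambda>0$ and $r\ge1$. Let $A_1,\dots,A_t\subseteq W$ satisfy
\[
  |A_i|\le\theta,\qquad |A_i\cap A_j|\le r\quad(i\ne j),\qquad
  t\,(1-\theta/m)^{\theta}\ge\lambda .
\]
If $S$ is a uniformly random subset of $W$ of a given size $x\le\theta$, then
\[
  \pr(S\text{ meets every }A_i)\le 2e^{-\lambda}+2(\lambda+1)^2\,\frac{rx}{m}.
\]
\end{lemma}

\begin{proof}
Take $B$ as above with $p=x/m$. We may assume that $rp\le1/2$, since otherwise the bound
exceeds $1$. Let $I_i$ be the indicator that $B$ meets $A_i$, and let
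\[
  q_i=\pr(I_i=0)=(1-p)^{|A_i|}\ge(1-\theta/m)^\theta .
\]
The $q_i$ are at most $1$ and their sum is at least $\lambda$, so there is $h\le t$ with
\[
  \lambda\le q_1+\dots+q_h\le\lambda+1 .
\]

For $2\le j\le h$, the difference $\sum_{i<j}I_i-\prod_{i<j}I_i$ is a non-decreasing
function of $B$: when one indicator changes from $0$ to $1$, the sum gains $1$ and the
product gains at most $1$. By (H) its covariance with $I_j$ is non-negative, that is,
\[
  \E\prod_{i\le j}I_i\le(1-q_j)\,\E\prod_{i<j}I_i+\sum_{i<j}\Cov(I_i,I_j).
\]
The covariances here are non-negative, again by (H), so induction on $j$ gives
\begin{equation}\label{eq.cov}
  \E\prod_{i\le h}I_i\le\prod_{i\le h}(1-q_i)+\sum_{i<j\le h}\Cov(I_i,I_j).
\end{equation}
The product on the right is at most $e^{-\lambda}$. Since
$(1-p)^{-r}\le(1-rp)^{-1}\le1+2rp$, for $i\neq j$ we have
\[
  \Cov(I_i,I_j)=(1-p)^{|A_i\cup A_j|}-q_iq_j
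  =q_iq_j\bigl((1-p)^{-|A_i\cap A_j|}-1\bigr)\le2rp\,q_iq_j .
\]
As $2\sum_{i<j\le h}q_iq_j\le(\lambda+1)^2$, it follows that
\[
  \pr(B\text{ meets every }A_i)\le\E\prod_{i\le h}I_i\le e^{-\lambda}+(\lambda+1)^2rp .
\]
Finally, given $|B|\ge x$, a uniformly chosen $x$-subset of $B$ is distributed as $S$.
Hence, by (M),
\[
  \pr(B\text{ meets every }A_i)\ge\tfrac12\,\pr(S\text{ meets every }A_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.light}]
Let $n$ be large, so that $\theta<m$, and define
\begin{align*}
  r&=\lceil e^2\ln n\rceil, &
  t&=\bigl\lceil(1-\theta/m)^{-\theta}\ln n\bigr\rceil,\\
  \rho&=\frac2n+2(1+\ln n)^2\,\frac{r\,\E X}{m}, &
  k&=\lceil e^2n\rho+2t\ln n\rceil .
\end{align*}
The assumption on $m$ gives
$-\theta\ln(1-\theta/m)=\theta^2/m+O(\theta^3/m^2)=s\ln n+o(1)$. Thus
$t=(1+o(1))n^s\ln n$ and $t<k\le C(n^s\ln^2n+\mu\ln^3n)$ for an absolute constant $C$. We
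show that whp $G_s^-$ has no clique of size $k$. We may assume $k\le n$.

Call a set of vertices \emph{good} if all its members are light and no two of them share
more than $r$ attributes. Given that $u$ and $v$ are light, $S_u$ has at most
$(e\theta/r)^r$ subsets of size $r$, and each of them lies in $S_v$ with probability at
most $(\theta/m)^r$. So $u$ and $v$ share $r$ or more attributes with probability at most
\[
  \Bigl(\frac{e\theta^2}{rm}\Bigr)^r\le e^{-r}\le n^{-7}.
\]
There are fewer than $n^2$ pairs, so whp the whole vertex set of $G_s^-$ is good. It is
therefore enough to count good cliques.

If $\{1,\dots,k\}$ is a good clique, then $\{1,\dots,t\}$ is good, and each $v$ with
$t<v\le k$ is light and adjacent to all of $1,\dots,t$. Condition on any values of
$S_1,\dots,S_t$ that make $\{1,\dots,t\}$ good. The $k-t$ requirements on the remaining
vertices are then independent. Each has probability at most $\rho$, as we see by applying
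Lemma~\ref{lem.meet} with $\lambda=\ln n$ and $A_i=S_i$ and summing over $x<\theta$ with
weights $\pr(X=x)$. Since $\rho\ge1/n$, the expected number of good cliques of size $k$ is
at most
\[
  \binom nk\rho^{\,k-t}\le\Bigl(\frac{en\rho}{k}\Bigr)^k\rho^{-t}
  \le e^{-k}n^t\le n^{-t}\to0 .\qedhere
\]
\end{proof}

\section{Concluding remarks}
\label{sec.remarks}

Up to logarithmic factors, the term $n^s$ in Lemma~\ref{lem.light} is the bound found in
\cite{jln10} for independent edges, and the term $\mu$ accounts for the clique formed by
the vertices that have one given attribute. The condition $\beta>\alpha-1$ keeps the
second term below $K$.

This condition cannot be relaxed, even to $\beta=\alpha-1$. Let $0<\beta\le\alpha-1$ and
$m=\lceil n^\beta\rceil$. Let $\pr(Z\ge z)=z^{-\alpha}$ for $z\ge1$, put
$Z_n=\min\{Z,(mn)^{1/2}\}$, and let $U$ be uniform on $[0,1)$ and independent of $Z$. Take
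for $P$ the distribution of
\[
  X=\bigl\lfloor(m/n)^{1/2}Z_n+U\bigr\rfloor\in\{0,\dots,m\}.
\]
Then $\E Y=\E Z_n\to\alpha/(\alpha-1)$ and $|Y-Z_n|\le(n/m)^{1/2}$. So \eqref{eq.mean}
holds, and \eqref{eq.tail} holds with $L\equiv1$ and any $\epsilon_0<\beta/2$. The vertices
that have a given attribute form a clique whose size is binomial with mean
$\mu=\Theta(n^{(1-\beta)/2})=\Omega(n^{1-\alpha/2})$. Since $K=o(n^{1-\alpha/2})$, the ratio
$\omega(G(n))/K$ tends to infinity in probability.

\end{document}
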